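\documentclass[a4paper,10pt]{amsart}

\usepackage[text={420pt,660pt},centering]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Sp}{\mathsf{S}}
\newcommand{\Ob}{\mathsf{O}}
\newcommand{\itr}{\mathrm{int}}
\newcommand{\bg}{{\boldsymbol{\gamma}}}
\newcommand{\bG}{{\boldsymbol{\Gamma}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\lra}{\leftrightarrow}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

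\begin{document}

\title[A short proof of the fuzzy $4$-Potts multi-point formula]
{A short proof of the multi-point formula\\ for the two-state fuzzy $4$-Potts model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Xia showed that the even spin correlations of the critical two-state fuzzy $4$-Potts model on the square lattice, normalized by the two-point function, converge locally uniformly to neutral Coulomb-gas sums. We give a short proof of this theorem. Like the original one, it starts from the Gaussian free field limit of the six-vertex height function. Beyond that, it uses only monotonicity, the domain Markov property, and RSW crossing bounds. The spin is a cosine of the height, and a single inequality, obtained from a monotone coupling, allows us to replace the height at a point by a local average. No arm exponent, quasi-multiplicativity, mixing estimate, or expansion over connection patterns is needed.
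\end{abstract}

\maketitle

\section{Background and motivation}

The Coulomb-gas picture predicts that the spin of the critical planar $4$-Potts model behaves at large scales like a cosine of a Gaussian free field (GFF); see for instance~\cite{KB}. A rigorous approach became possible when Duminil-Copin, Kozlowski, Lammers, and Manolescu~\cite{DKLM} proved that the six-vertex height function converges to the GFF. Their theorem controls macroscopic averages of the height, whereas a spin is determined by the height modulo $4$ at a single vertex. The problem is to pass from the former to the latter.

This was done for two spins in~\cite{CDH}, and for any number of spins by Chen and Xia~\cite{CX}. The proof in~\cite{CX} expands smeared exponentials of the height over primal and dual connection patterns, and cancels the unwanted patterns by a binomial identity. It takes from~\cite{CDH} a factorization of small loops, a lower bound on their contribution, and the one-arm exponent. It then shrinks balls to points by a mixing estimate conditioned on arms, adapted from~\cite{GPS}. A further argument matches the normalizations obtained for different numbers of points.

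More recently, Averous, Duminil-Copin, He, Lammers, and Manolescu~\cite{ADHLM} proved convergence of the loops to $\mathrm{CLE}_4$ and deduced that Potts correlations in simply connected domains have conformally covariant limits. That deduction also relies on the conditional mixing estimate and the exponent of~\cite{CDH}, and it leaves the limits expressed through $\mathrm{CLE}_4$. For computations of two-point functions in that continuum setting, see~\cite{AL}.

Here we prove the theorem of~\cite{CX} directly from the GFF limit. We write the spin as $\cos(\frac\pi2h)$ and compare it with the same cosine of a local average of $h$. The comparison rests on one inequality (Lemma~\ref{l.key}). It bounds a ratio of expectations from below by an average over independent circuits, one around each point. The law of these circuits does not depend on the quantities being compared, nor on the number or the positions of the points. This has two consequences. First, the normalization for $n$ points is automatically an $n$-th power. Second, we may apply the inequality both to a ratio and to its reciprocal, and the Cauchy--Schwarz inequality shows that the two bounds nearly agree. This replaces the conditional mixing estimate.

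Several ideas are borrowed. The plan of comparing spins with smeared charges $\pm\frac\pi2$ by way of connections between small boxes comes from~\cite{CDH,CX}. Our estimates~\eqref{e.A} and~\eqref{e.C} play the roles of \cite[Proposition~3.5 and Lemma~3.3]{CDH}, and pairing a non-neutral charge with a distant opposite copy is an idea from~\cite{CX}. Reading spins from heights modulo $4$ is classical; see~\cite{GP,Lis}. Decoupling one-arm events along open circuits goes back to Kesten~\cite{Kesten}. Locating the circuit in an unconditioned configuration that lies below the conditioned one is the device of \cite[Lemma~2.1]{Camia}, carried over to FK--Ising in \cite[Lemma~3.1]{CF}; see also~\cite{GPS}, and~\cite{DM} for edge-by-edge couplings of random-cluster measures. What we add is the formulation of this coupling as a one-sided inequality, and the observation that this inequality suffices for the whole comparison.

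\section{Setting and main result}

Let $\phi$ be the infinite-volume random-cluster measure on $\delta\Z^2$ with cluster-weight $q=4$ and critical edge-weight $p=2/3$. We write $\phi[\,\cdot\,]$ for both probabilities and expectations, and $\phi^{\mathrm{free}}_G$ for the free measure on a finite subgraph $G$. Given $\omega\sim\phi$, give each open cluster an independent uniform sign, and let $\Sp_z$ be the sign of the cluster of $z\in\delta\Z^2$. Expectation over all the randomness is denoted by $\E_\delta$. For $x\in\R^2$, let $x_\delta$ be a nearest vertex of $\delta\Z^2$. Set
\[
 \varrho(\delta):=\tfrac12\E_\delta\big[\Sp_{(0,0)_\delta}\Sp_{(1,0)_\delta}\big]
 \qquad\text{and}\qquad
 \langle x_1,\dots,x_n\rangle:=\sum_{\substack{\xi\in\{\pm1\}^n\\ \xi_1+\dots+\xi_n=0}}\ \prod_{1\le j<k\le n}|x_j-x_k|^{\xi_j\xi_k/4}.
\]

\begin{theorem}[{\cite[Theorem~2.2]{CX}}]\label{t}
Let $n\ge2$ be even. Then
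\begin{equation}\label{e.t}
 \lim_{\delta\to0}\varrho(\delta)^{-n/2}\,\E_\delta\big[\Sp_{(x_1)_\delta}\cdots\Sp_{(x_n)_\delta}\big]=\langle x_1,\dots,x_n\rangle,
\end{equation}
uniformly on compact sets of $n$-tuples of pairwise distinct points of $\R^2$.
\end{theorem}

Odd correlations vanish by symmetry. Convergence of the magnetization field is deduced from Theorem~\ref{t} in \cite[Section~5]{CX}, and we do not revisit that deduction.

\begin{remark}
The order of $\varrho$ is a consequence of the proof rather than an input. Indeed, dilating the lattice by $2$ and applying~\eqref{e.t} near the pair $(0,0),(2,0)$ gives $\varrho(\delta/2)/\varrho(\delta)\to2^{-1/4}$. Since $\log\varrho$ is bounded on compact subsets of $(0,\infty)$, it follows that $\varrho(\delta)=\delta^{1/4+o(1)}$.
\end{remark}

We write $\Lambda_s(y):=y+[-s,s]^2$, both for the square and for the subgraph it induces, and $\Lambda_s:=\Lambda_s(0)$. A \emph{circuit} is a simple cycle of $\delta\Z^2$. A simple closed curve \emph{surrounds} the sets contained in the bounded component of its complement. An edge is \emph{inside} a circuit if its midpoint is surrounded by it. We use the following standard facts; see \cite[Chapters~3 and~4]{Grimmett} for the first two and~\cite{DST} for the third.

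\begin{itemize}
\item \emph{Monotonicity.} For a finite set of edges $D$ and $a\in\{0,1\}^D$, the event $\{\omega_D=a\}$ has positive probability. The measure $\phi[\,\cdot\mid\omega_D=a]$ satisfies the FKG inequality and is stochastically increasing in $a$.
\item \emph{Domain Markov property.} Given that a circuit is open, the edges inside it are independent of all other edges. Given that all edges leaving a box are closed, the edges of the box have the free law and are independent of all other edges.
\item \emph{RSW bounds.} There is $c>0$ such that, for $s\ge100\delta$, the following hold. The rectangle $[-3s,3s]\times[-\frac s4,\frac s4]$ has an open horizontal crossing with probability at least $c$. Given any states of the edges not contained in $\Lambda_{2s}\setminus\Lambda_s$, this annulus contains an open circuit surrounding $\Lambda_s$ with probability at least $c$. Moreover, all primal and dual clusters are almost surely finite.
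\end{itemize}

\section{Proof of Theorem~\ref{t} modulo four estimates}\label{s.main}

We first construct the height function. To each primal or dual vertex $z$, attach the \emph{tile} $\{z':\|z'-z\|_1\le\delta/2\}$. The tiles are the faces of the medial lattice. Two tiles are \emph{adjacent} if they share a side, in which case one is primal and the other is dual. Put $\psi:=\Sp$ on primal tiles, and extend $\psi$ by giving each dual cluster an independent uniform label in $\{\pm\ii\}$.

For adjacent tiles, define $h(z')-h(z)\in\{\pm1\}$ by $\psi(z')/\psi(z)=\ii^{\,h(z')-h(z)}$. Among the four tiles around a medial vertex, two opposite ones are joined by an open primal or dual edge and thus have the same label. Hence the four increments sum to zero, and we obtain an integer-valued function $h$, constant on each tile, with
\[
 \psi=\ii^{\,h},\qquad\text{and in particular}\qquad \Sp_z=\cos\big(\tfrac\pi2h(z)\big)\quad\text{for }z\in\delta\Z^2 .
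\]
On any connected set of tiles, the labels determine $h$ up to adding a constant in $4\Z$. This constant affects none of the observables below.

We draw the interfaces between primal and dual clusters as disjoint simple \emph{loops} that avoid the open edges. For a loop $\ell$, let $\itr(\ell)$ be the union of the tiles whose centers it surrounds, and let $s_\ell\in\{\pm1\}$ be the increment of $h$ on entering $\itr(\ell)$. Then
\begin{equation}\label{e.h}
 h(z)-h(z')=\sum_\ell s_\ell\big(\one_{\itr(\ell)}(z)-\one_{\itr(\ell)}(z')\big).
\end{equation}
By the Jordan curve theorem, the graph whose vertices are the primal and dual clusters and whose edges are the loops is a tree. Revealing the labels along this tree shows that, given $\omega$, the signs $s_\ell$ are independent and uniform. This is the Baxter--Kelland--Wu coupling~\cite{BKW}: the increments of $h$ are those of the full-plane six-vertex model with weights $(1,1,2)$. For compactly supported $F$, write
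\[
 h(F):=\int F(z)h(z)\dd z\qquad\text{and}\qquad \cE(F):=\frac18\iint F(z)F(z')\log|z-z'|\dd z\dd z'.
\]
Our only input beyond the standard facts above is \cite[Theorem~2.8]{DKLM}; see also \cite[Section~2.3 and Theorem~3.1]{CDH} for its formulation through this coupling.

\begin{theorem}[\cite{DKLM}]\label{t.GFF}
As $\delta\to0$, the function $h$ modulo additive constants converges in law, locally in negative Sobolev spaces, to the full-plane GFF with covariance $-\pi^{-2}\log|z-z'|$. In particular, if $F_\delta\to F$ in $C_c^\infty(\R^2)$ and $\int F_\delta=0$, then
\begin{equation}\label{e.GFF}
 \lim_{\delta\to0}\E_\delta\big[e^{\ii\frac\pi2h(F_\delta)}\big]=e^{\cE(F)}.
\end{equation}
\end{theorem}

Fix a smooth radial probability density $f$ that is positive exactly on $\{|z|<\frac12\}$. Consider scales $\delta,r,R$ with $100\delta\le r\le R/4$. Set $f_y:=r^{-2}f((\,\cdot-y)/r)$ and define the \emph{smeared spin}
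\[
 \Ob_y:=\cos\big(\tfrac\pi2h(f_y)\big).
\]
All errors will be measured by
\begin{equation}\label{e.eps}
 \eps:=\phi^{\mathrm{free}}_{\Lambda_R}\big[\text{no open circuit surrounds }\Lambda_{2r}\big]\le C(r/R)^{c'},
\end{equation}
where the inequality, with absolute constants $C,c'>0$, follows from the RSW bound in dyadic annuli.

Let $n$ be even, and let $y_1,\dots,y_n\in\delta\Z^2$ be such that the boxes $\Lambda_R(y_j)$ are disjoint. For $s\in\{0,r\}$, let $A_s$ be the event that, after all edges of the boxes $\Lambda_s(y_j)$ are declared open, every cluster contains an even number of the points $y_j$. Merging clusters preserves this property, so $A_s$ is increasing. Averaging over the signs gives
\begin{equation}\label{e.ES}
 \E_\delta[\Sp_{y_1}\cdots\Sp_{y_n}]=\phi[A_0]>0 .
\end{equation}

In Section~\ref{s.rest}, we define numbers $\lambda\ge0$ and $\kappa>0$ that depend only on $(\delta,r,R)$, and we prove that
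\begin{gather}
 \big|\E_\delta[\Ob_{y_1}\cdots\Ob_{y_n}]-\lambda^n\phi[A_r]\big|\le n\eps\,\phi[A_r],\tag{A}\label{e.A}\\
 (1-\eps)^{2n}\phi[A_0]\le\kappa^n\phi[A_r]\le\phi[A_0],\tag{B}\label{e.B}\\
 \lambda\ge c_0(1-\eps)\qquad\text{whenever }\delta\le c_0r,\tag{C}\label{e.C}
\end{gather}
where $c_0>0$ depends only on $f$. We also prove that, if $r,R$ are fixed and $y_j\to x_j$ as $\delta\to0$, then
\begin{equation}
 \lim_{\delta\to0}\E_\delta[\Ob_{y_1}\cdots\Ob_{y_n}]=\alpha_r^n\,\langle x_1,\dots,x_n\rangle,\qquad\text{where }\alpha_r:=\tfrac12e^{\cE(f_0)}.\tag{D}\label{e.D}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t} modulo \eqref{e.A}--\eqref{e.D}]
The right-hand side of~\eqref{e.t} is continuous. It therefore suffices to consider a sequence $\delta\to0$ and vertices $y_j\in\delta\Z^2$ converging to distinct points $x_j$, and to show that $\varrho(\delta)^{-n/2}\E_\delta[\Sp_{y_1}\cdots\Sp_{y_n}]\to\langle x_1,\dots,x_n\rangle$.

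Fix $R>0$ such that $3R<1$ and $3R<\|x_j-x_k\|_\infty$ for all $j\ne k$. Take $r$ small, and then $\delta$ small. By~\eqref{e.ES} and \eqref{e.A}--\eqref{e.C},
\[
 \E_\delta[\Ob_{y_1}\cdots\Ob_{y_n}]=(1+O(\eps))\,(\lambda/\kappa)^n\,\E_\delta[\Sp_{y_1}\cdots\Sp_{y_n}],
\]
with an implied constant depending only on $n$ and $f$. The same relation holds for the two points $(0,0)_\delta$ and $(1,0)_\delta$, with the same $\lambda/\kappa$. Eliminating this factor, we get
\[
 \frac{\E_\delta[\Sp_{y_1}\cdots\Sp_{y_n}]}{\varrho(\delta)^{n/2}}
 =(1+O(\eps))\,\frac{\E_\delta[\Ob_{y_1}\cdots\Ob_{y_n}]}{\big(\frac12\E_\delta[\Ob_{(0,0)_\delta}\Ob_{(1,0)_\delta}]\big)^{n/2}}.
\]
By~\eqref{e.D} and $\langle(0,0),(1,0)\rangle=2$, the fraction on the right tends to $\langle x_1,\dots,x_n\rangle$ as $\delta\to0$. The left-hand side does not involve $r$, so we conclude by letting $r\to0$ and using~\eqref{e.eps}.
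\end{proof}

\section{Remainder of the proof}\label{s.rest}

\subsection{An inequality for open circuits}

In this subsection, $n\ge1$ may be odd and we only need $R\ge2r$. A \emph{circuit at} $y$ is a circuit in $\Lambda_R(y)$ that surrounds $\Lambda_r(y)$. We write $\bg=(\gamma_1,\dots,\gamma_n)$ for a tuple in which $\gamma_j$ is a circuit at $y_j$, and $\cF_\bg$ for the $\sigma$-field generated by the edges that are not inside any $\gamma_j$. Let $\Gamma_j$ be the outermost open circuit at $y_j$, if there is one, and let $\bG=(\Gamma_1,\dots,\Gamma_n)$ when all of them exist.

Recall the usual exploration of $\bG$. In each box $\Lambda_R(y_j)$, start from the exterior face, query one at a time the edges bordering a face already reached, and cross those found closed. If $\Gamma_j$ exists, it is the boundary of the component of unreached faces around $y_j$. Thus the exploration determines whether $\bG=\bg$. In that case, it has queried every edge of the circuits $\gamma_j$ and no edge inside them.

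\begin{lemma}\label{l.key}
Let $Q$ be either $\phi$ or $\bigotimes_j\phi^{\mathrm{free}}_{\Lambda_R(y_j)}$. Let $A$ be an increasing event with $\phi[A]>0$, let $X\ge0$ be a bounded function of $\omega$, and let $g$ be a deterministic function such that, for every $\bg$,
\begin{equation}\label{e.hyp}
 \phi[X\mid\cF_\bg]\ge g(\bg)\,\phi[A\mid\cF_\bg]\qquad\text{on the event that $\bg$ is open.}
\end{equation}
Then
\[
 \frac{\phi[X]}{\phi[A]}\ge\sum_\bg Q[\bG=\bg]\,g(\bg).
\]
\end{lemma}

\begin{proof}
We generate edges $e_1,e_2,\dots$ and bits $a_t\ge b_t$. After $t$ steps, set
\[
 C_t:=\{\omega:\omega_{e_k}=a_k\text{ for all }k\le t\},\qquad C'_t:=\{\omega:\omega_{e_k}=b_k\text{ for all }k\le t\}.
\]
Let $e=e_{t+1}$ be the edge that the exploration queries after receiving the answers $b_1,\dots,b_t$. Then
\[
 Q[\omega_e=1\mid C'_t]\le\phi[\omega_e=1\mid C_t]\le\phi[\omega_e=1\mid A\cap C_t].
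\]
The first inequality is monotonicity, since the product of the free measures is obtained from $\phi$ by conditioning finitely many edges to be closed. The second is FKG. Using one fresh uniform variable, we can therefore draw $b_{t+1}\le a_{t+1}$ equal to $1$ with the leftmost and the rightmost probability, respectively. We stop at the bounded time $T$ at which the exploration ends. The bits $b_t$ are distributed as the answers under $Q$, so the exploration finds $\bg$ with probability $Q[\bG=\bg]$.

Almost surely $\phi[A\cap C_t]>0$, and we define
\[
 M_t:=\frac{\phi[X\one_{C_t}]}{\phi[A\cap C_t]}.
\]
Given the first $t<T$ steps, we have $a_{t+1}=a$ with probability $\phi[A\cap C_t\cap\{\omega_e=a\}]/\phi[A\cap C_t]$. Summing over the values $a$ for which this is positive, we see that the conditional mean of $M_{t+1}$ is
\[
 \sum_a\frac{\phi[X\one_{C_t\cap\{\omega_e=a\}}]}{\phi[A\cap C_t]}\le M_t .
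\]
Hence the mean of $M_T$ is at most $M_0=\phi[X]/\phi[A]$.

If the exploration finds $\bg$, then $C_T\in\cF_\bg$, and $\bg$ is open on $C_T$ because $a_t\ge b_t$ for all $t$. Integrating~\eqref{e.hyp} over $C_T$ gives $M_T\ge g(\bg)$. In all other cases $M_T\ge0$. Taking the mean proves the lemma.
\end{proof}

\subsection{Derivation of (\ref{e.A}): smeared spins and connections between boxes}

Let $\gamma$ be an open circuit at $y$, and denote by $\Sp_\gamma$ its spin. The height on $\gamma$ is constant and even, and loops do not meet $\gamma$. Applying~\eqref{e.h} with $z'\in\gamma$ therefore gives
\begin{equation}\label{e.O}
 \Ob_y=\Sp_\gamma\cos\Big(\frac\pi2\sum_{\ell\text{ inside }\gamma}s_\ell\,\mu_\ell\Big),\qquad\text{where }\mu_\ell:=\int_{\itr(\ell)}f_y\in[0,1].
\end{equation}
Given $\omega$, the cosine in~\eqref{e.O} has mean
\[
 w_\gamma:=\prod_{\ell\text{ inside }\gamma}\cos\big(\tfrac\pi2\mu_\ell\big)\in[0,1],
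\]
which depends only on the edges inside $\gamma$. For $s\in\{0,r\}$, set
\[
 u(\gamma):=\phi[w_\gamma\mid\gamma\text{ open}]\qquad\text{and}\qquad v_s(\gamma):=\phi[\Lambda_s(y)\lra\gamma\mid\gamma\text{ open}]>0.
\]
Let $\nu(\gamma)$ be the $\phi^{\mathrm{free}}_{\Lambda_R(y)}$-probability that $\gamma$ is the outermost open circuit at $y$. By~\eqref{e.eps}, the circuits surrounding $\Lambda_{2r}(y)$ have total $\nu$-mass $1-\eps$. We define
\[
 \lambda:=\sum_\gamma\nu(\gamma)\frac{u(\gamma)}{v_r(\gamma)},\qquad
 \kappa:=\sum_\gamma\nu(\gamma)\frac{v_0(\gamma)}{v_r(\gamma)},\qquad
 \kappa':=\sum_\gamma\nu(\gamma)\frac{v_r(\gamma)}{v_0(\gamma)}.
\]
By translation invariance, these numbers do not depend on $y$.

\begin{lemma}\label{l.factor}
Let $n$ be even and $W:=\E_\delta[\Ob_{y_1}\cdots\Ob_{y_n}\mid\omega]$. Then $|W|\le\one_{A_r}$. Moreover, let $E_\bg$ be the event that $\bg$ is open and every cluster contains an even number of the circuits $\gamma_j$. On the event that $\bg$ is open, we have, for $s\in\{0,r\}$,
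\begin{equation}\label{e.factor}
 \phi[W\mid\cF_\bg]=\one_{E_\bg}\prod_{j=1}^nu(\gamma_j)\qquad\text{and}\qquad
 \phi[A_s\mid\cF_\bg]=\one_{E_\bg}\prod_{j=1}^nv_s(\gamma_j).
\end{equation}
\end{lemma}

\begin{proof}
The tiles meeting the open disc $\{f_y>0\}$ form a connected set and have their centers in $\Lambda_r(y)$. So $\Ob_y$ is a function of the labels in $\Lambda_r(y)$. Reversing all primal labels in this box, while keeping the dual ones, replaces $h$ by $2-h$ on these tiles, and hence $\Ob_y$ by $-\Ob_y$.

Suppose that $A_r$ fails. After the boxes $\Lambda_r(y_j)$ are opened, some cluster contains an odd number of them and is disjoint from the others. This cluster is a union of clusters of $\omega$. Reversing its spins thus preserves the law of $\psi$ given $\omega$ and changes the sign of $\prod_j\Ob_{y_j}$. Hence $W=0$ off $A_r$, and $|W|\le\one_{A_r}$ follows.

Now let $\bg$ be open. Since $n$ is even, $\prod_j\Sp_{\gamma_j}=\prod_j\ii^{\,h(\gamma_j)-h(\gamma_1)}$. By~\eqref{e.h}, this product involves only the signs $s_\ell$ of loops that are inside none of the $\gamma_j$. Given $\omega$, this product and the $n$ cosines in~\eqref{e.O} are therefore independent, and the product has mean $\one_{E_\bg}$. This proves the first of the identities
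\[
 W=\one_{E_\bg}\prod_jw_{\gamma_j}\qquad\text{and}\qquad
 \one_{A_s}=\one_{E_\bg}\prod_j\one_{\{\Lambda_s(y_j)\lra\gamma_j\}}.
\]
The second holds because $\Lambda_s(y_j)$ can be joined to another box only through $\gamma_j$. An open path that passes inside $\gamma_j$ can be rerouted along $\gamma_j$, so $E_\bg\in\cF_\bg$. The $j$-th factor of each product depends only on the edges inside $\gamma_j$. The domain Markov property now gives~\eqref{e.factor}.
\end{proof}

\begin{proof}[Proof of~\eqref{e.A}]
Let $Q$ be the product of the free measures, so that $Q[\bG=\bg]=\prod_j\nu(\gamma_j)$. By Lemma~\ref{l.factor}, we may apply Lemma~\ref{l.key} with
\[
 A=A_r,\qquad X=\one_{A_r}\pm W\ge0,\qquad g(\bg)=1\pm\prod_j\frac{u(\gamma_j)}{v_r(\gamma_j)}.
\]
This yields $1\pm\phi[W]/\phi[A_r]\ge(1-\eps)^n\pm\lambda^n\ge1-n\eps\pm\lambda^n$. The two choices of sign give~\eqref{e.A}.
\end{proof}

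\subsection{Derivation of (\ref{e.B}): from boxes to points}

\begin{proof}[Proof of~\eqref{e.B}]
Keep the same $Q$. By~\eqref{e.factor}, Lemma~\ref{l.key} applies with $A=A_r$, $X=\one_{A_0}$, and $g(\bg)=\prod_jv_0(\gamma_j)/v_r(\gamma_j)$. It also applies with the indices $0$ and $r$ exchanged. Hence
\[
 \phi[A_0]\ge\kappa^n\phi[A_r]\qquad\text{and}\qquad\phi[A_r]\ge(\kappa')^n\phi[A_0].
\]
By the Cauchy--Schwarz inequality, $\kappa\kappa'\ge\big(\sum_\gamma\nu(\gamma)\big)^2\ge(1-\eps)^2$, and~\eqref{e.B} follows.
\end{proof}

\subsection{Derivation of (\ref{e.C}): non-degeneracy of the smeared spin}

\begin{proof}[Proof of~\eqref{e.C}]
By scaling, we may take $r=1$ and $y=0$. Let $\Gamma'$ be the outermost open circuit in $\Lambda_2$ surrounding $\Lambda_1$, and put $w_{\Gamma'}:=0$ if there is none. We first show that
\begin{equation}\label{e.harnack}
 u(\gamma)/v_r(\gamma)\ge\phi[w_{\Gamma'}]\qquad\text{for every circuit $\gamma$ at $0$ that surrounds $\Lambda_2$.}
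\end{equation}
Set $A=\{\gamma\text{ open},\ \Lambda_1\lra\gamma\}$ and $X=\one_{\{\gamma\text{ open}\}}w_\gamma$. Suppose that a circuit $\gamma'$ in $\Lambda_2$ surrounding $\Lambda_1$ is open. The event $B=\{\gamma\text{ open},\ \gamma'\lra\gamma\}$ belongs to $\cF_{\gamma'}$ and contains $A$. On $B$, no loop inside $\gamma$ surrounds $\gamma'$, so $w_\gamma=w_{\gamma'}$. Thus
\[
 \phi[X\mid\cF_{\gamma'}]\ge u(\gamma')\one_B\ge u(\gamma')\,\phi[A\mid\cF_{\gamma'}].
\]
Apply Lemma~\ref{l.key} with $n=1$, $Q=\phi$, $g=u$, and $2$ in place of $R$. It gives $u(\gamma)/v_r(\gamma)\ge\sum_{\gamma'}\phi[\Gamma'=\gamma']u(\gamma')$, and this sum equals $\phi[w_{\Gamma'}]$ by the domain Markov property.

By~\eqref{e.harnack}, we have $\lambda\ge(1-\eps)\phi[w_{\Gamma'}]$. It remains to bound $\phi[w_{\Gamma'}]$ from below for small $\delta$. Let $H$ be the event that $\Gamma'$ exists and $[-3,3]\times[-\frac14,\frac14]$ has an open horizontal crossing. By RSW and FKG, $\phi[H]\ge c_1$ for an absolute constant $c_1>0$. On $H$, a loop $\ell$ inside $\Gamma'$ stays in $\Lambda_2$ and avoids the crossing, so it lies above or below it. Hence $\itr(\ell)$ misses one of the half-planes $\{\pm z_2>\frac13\}$, and
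\[
 \mu_\ell\le1-m,\qquad\text{where }m:=\int_{\{z_2>1/3\}}f>0.
\]

Set $F:=f-f(\,\cdot-(5,0))$. For $\theta\in(0,1)$, we have by~\eqref{e.h}
\[
 Y:=\E_\delta\big[e^{\ii\frac\pi2h(\theta F)}\,\big|\,\omega\big]=\prod_\ell\cos\Big(\frac{\pi\theta}2\int_{\itr(\ell)}F\Big),
\]
and every factor lies in $[0,1]$. By~\eqref{e.GFF}, $\phi[Y]\to e^{\theta^2\cE(F)}$. Fix $\theta$ so small that this limit exceeds $1-c_1/2$. Then $\phi[Y\one_H]\ge c_1/2$ for all small $\delta$.

The function $\log\cos(\frac\pi2t)/\log\cos(\frac{\pi\theta}2t)$ is continuous on $(0,1-m]$ and tends to $\theta^{-2}$ at $0$. So there is $K\ge1$ such that $\cos(\frac\pi2t)\ge\cos(\frac{\pi\theta}2t)^K$ for all $t\in[0,1-m]$. For loops inside $\Gamma'$ we have $\int_{\itr(\ell)}F=\mu_\ell$, and therefore $w_{\Gamma'}\ge(Y\one_H)^K$. By Jensen's inequality, $\phi[w_{\Gamma'}]\ge(c_1/2)^K$ for all small $\delta$, which proves~\eqref{e.C}.
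\end{proof}

\subsection{Derivation of (\ref{e.D}): the Gaussian computation}

\begin{proof}[Proof of~\eqref{e.D}]
Expanding the cosines gives
\[
 \Ob_{y_1}\cdots\Ob_{y_n}=2^{-n}\sum_{\xi\in\{\pm1\}^n}V^\xi,\qquad\text{where } V^\xi:=\exp\Big(\ii\frac\pi2\sum_j\xi_jh(f_{y_j})\Big).
\]
Fix $\xi$, and set $F:=\sum_j\xi_jf_{x_j}$ and $\tau:=\sum_j\xi_j=\int F$.

If $\tau=0$, then $\E_\delta[V^\xi]\to e^{\cE(F)}$ by~\eqref{e.GFF}. The densities $f_{x_j}$ are radial about the points $x_j$ and have disjoint supports. The mean value property of the logarithm thus gives
\[
 \cE(F)=n\,\cE(f_0)+\frac14\sum_{j<k}\xi_j\xi_k\log|x_j-x_k|.
\]
These terms produce the right-hand side of~\eqref{e.D}.

If $\tau\ne0$, we show that $\E_\delta[V^\xi]\to0$. Let $V_k$ be obtained from $V^\xi$ by translating all the points $y_j$ by $(k,0)_\delta$. Since $V^\xi$ is a function of $\psi$, whose law is invariant under $\delta\Z^2$, all the $V_k$ have the same mean. Hence, for every $N\ge1$,
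\[
 \big|\E_\delta[V^\xi]\big|^2\le\E_\delta\bigg[\Big|\frac1N\sum_{k=1}^NV_k\Big|^2\bigg]=\frac1{N^2}\sum_{k,l=1}^N\E_\delta\big[V_k\overline{V_l}\big].
\]
The test function in $V_k\overline{V_l}$ has integral zero. By~\eqref{e.GFF},
\[
 \limsup_{\delta\to0}\big|\E_\delta[V^\xi]\big|^2\le\frac1{N^2}\sum_{k,l=1}^N\beta(l-k),\qquad\text{where }\beta(t):=\exp\cE\big(F-F(\,\cdot-(t,0))\big).
\]
As $|t|\to\infty$, we have $\log\beta(t)=-\frac{\tau^2}4\log|t|+O(1)$, so $\beta(t)\to0$. Letting $N\to\infty$ completes the proof of~\eqref{e.D}, and with it the proof of Theorem~\ref{t}.
\end{proof}

\end{document}
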